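\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Ql{\bar{\mathbf Q}_\ell}
\newcommand\Fq{\mathbf F_q}
\newcommand\fo{\mathfrak o}
\newcommand\CB{\mathcal B}
\newcommand\CH{\mathcal H}
\newcommand\CK{\mathcal K}
\newcommand\CL{\mathcal L}
\newcommand\CP{\mathcal P}
\newcommand\CS{\mathcal S}
\newcommand\CY{\mathcal Y}
\newcommand\wt{\widetilde}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\IC{\operatorname{IC}}
\newcommand\fr{{\mathrm{fr}}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\begin{document}
\title{Green functions attached to symbols and ramified hermitian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

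\begin{abstract}
Green functions attached to symbols of type $(r,s)$ are defined, for the Weyl group of type $B_n$, by a matrix equation. They are known to come from geometry for the small values of $r$ occurring in classical groups, and when $r$ is large compared with $n$. We show that they come from geometry for every even $r\ge 2$, every $0\le s\le r$ and every $n$. They are the Green functions of hermitian lattices over a ramified quadratic extension of local fields with different exponent $r/2$. We determine the Springer correspondence for these lattices, together with all the Frobenius scalars.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Green functions of a finite classical group are computed from a matrix equation $P\Lambda\,{}^tP=\Omega$ ([L2, \S 24]), whose shape is dictated by the symbols of Lusztig and Spaltenstein ([L1], [LS]). Symbols make sense for any step $r$ and any shift $0\le s\le r$, and Shoji [S1] defined Green functions for each type $(r,s)$ by the same equation. A priori these are only rational functions, depending on the choice of a total order. The problem considered here is to find a geometry which produces them.

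The answer is known at the two ends of the range. Classical groups in odd characteristic give $r=2$. Classical groups in characteristic $2$, possibly disconnected, give $r=4$ ([LS], [MS]). When $r$ is large compared with $n$ one meets the limit symbols of [S2], which belong to the enhanced and exotic nilpotent cones by Achar--Henderson [AH], Kato [K2] and Shoji--Sorlin [SS], and the symbols of classical Lie algebras in characteristic $2$ studied by Xue [X]. The variation of the shift for $r=2$ was studied by Kato [K1]. To our knowledge no geometry was known for any fixed $r>4$ and arbitrary $n$.

In this paper we solve the problem for all even $r$. We replace unipotent elements by the discriminant modules of hermitian lattices over a ramified quadratic extension with different exponent $d=r/2$. The extension is wildly ramified if $d>1$, and it has characteristic $0$ if $d>1$ is odd. The shift $s$ is fixed by the notion of integrality. We show that the geometric isomorphism classes of these modules are the similarity classes of symbols, that there is a Springer correspondence given by symbols (Theorem 4.2), and that the resulting Green functions are those of [S1] (Theorem 4.3). In particular the latter are polynomials with integer coefficients, independent of the order. We also obtain a formula for the number of maximal chains of integral overlattices of a lattice (Corollary 4.4). We do not treat odd $r$. Theorem 4.3 concerns alternating sums of cohomology groups, as the algorithm of [L2] does in bad characteristic; we do not prove that odd cohomology vanishes. (For parity vanishing in twisted loop spaces of symmetric varieties, see [CY].)

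The proof rests on the fact that the entries of the symbol of a lattice can be read off from the valuations of its generic principal minors. These invariants are the hermitian counterpart of those which Beli [Be] obtained for dyadic quadratic lattices from bases of norm generators; the classification of hermitian lattices by Jordan splittings is due to Jacobowitz [J]. Since no Grothendieck--Springer family is at hand in mixed characteristic, we construct the Weyl group action from the Steinberg variety, in the manner of [CG]. The correspondence is then determined by restriction to rank $n-1$, as in [L1] and [LS]. To fix the Frobenius scalars we use the method of Shoji [S3]: one follows the Frobenius action through the restriction, and finds a rational point on each relevant component for suitable split elements.

\section{Hermitian lattices}

\para{1.1.}
Let $F_0$ be a non-archimedean local field with residue field $\Fq$, and $E_0$ a ramified separable quadratic extension, with conjugation $z\mapsto\bar z$. Fix a uniformizer $\pi$ of $E_0$ and put $\varpi=\pi\bar\pi$. The valuations $v_E$ and $v$ are normalized by $v_E(\pi)=v(\varpi)=1$. The exponent of the different is $d=v_E(\bar\pi-\pi)$. Every $d\ge1$ occurs. For $d=1$ take $q$ odd. For even $d$ take $F_0=\Fq((\varpi))$ with $q$ even and $\pi^2+\varpi^{d/2}\pi+\varpi=0$. For odd $d>1$ take $F_0$ with $v(2)=(d-1)/2$ and $\pi^2=-\varpi$.

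Let $E/F$ be obtained by passing to the completed maximal unramified extensions. We write $O\supset\fo$ for the rings of integers, $\mathbf k=\bar{\mathbf F}_q$ for the residue field and $\varphi$ for the Frobenius automorphism. Objects fixed by $\varphi$ are called rational. By [Se, III \S3, V \S3] we have
\begin{equation*}\tag{1.1.1}
\Tr(\pi^iO)=\varpi^{\lfloor (i+d)/2\rfloor}\fo,\quad \Nm(O^\times)=\fo^\times,\quad
\Nm(1+\pi^jO)\supset 1+\varpi^j\fo
\end{equation*}
for $i\in\mathbf Z$ and $j\ge1$. The first formula also holds over $F_0$. The quadratic character $\chi$ of $F_0^\times$ with kernel $\Nm(E_0^\times)$ is trivial on the units $\equiv1 \bmod\varpi^d$, and non-trivial on the units $\equiv1\bmod\varpi^{d-1}$.

Let $E^1=\{\bar z/z\}$ be the group of elements of norm $1$, and put $\sgn(\bar z/z)=(-1)^{v_E(z)}$. Put $u=\bar\pi/\pi$, so that $v_E(u-1)=d-1$. The elements of sign $1$ are the $\bar z/z$ with $z\in O^\times$, and they are $\equiv1\bmod\pi^d$. Those of sign $-1$ are $\equiv u\bmod \pi^d$. We have
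\begin{equation*}\tag{1.1.2}
\sgn(\varphi(z)/z)=\chi(\Nm z)\qquad (z\in O^\times,\ \Nm z\in F_0).
\end{equation*}
In fact, the left hand side depends only on $\Nm z$, and defines a character of the units of $F_0$ which is trivial on norms from $E_0$. It is non-trivial since $\varphi(z)/z=u$ is solvable by Lang's theorem.

We regard $O/\pi^i$ as an affine space over $\mathbf k$ by means of Teichm\"uller digits. Words such as open or irreducible, applied to sets of matrices, refer to these coordinates.

\para{1.2.}
By a lattice we mean a free $O$-module $L$ of finite rank $m$ with a non-degenerate hermitian form $h$ on $L\otimes E$. Put $Q(x)=h(x,x)$. Let $N_k=N_k(L)$ be the least value of $v(\det L')$ for sublattices $L'$ of rank $k$, with $N_0=0$, and put
\[
c_k=N_k-N_{k-1},\qquad c(L)=(c_1,\dots,c_m).
\]
A basis $e_1,\dots,e_m$, or the flag $L_k=\langle e_1,\dots,e_k\rangle$, is called \emph{generic} if $v(\det L_k)=N_k$ for all $k$. Since $GL_m(O)$ is irreducible, the generic bases form a non-empty open set. The Gram--Schmidt process turns a generic basis into \emph{orthogonal vectors} $x_1,\dots,x_m\in L\otimes E$. We put $a_k=Q(x_k)$, so that $v(a_k)=c_k$. For $i<j$, the projection of $L_j$ orthogonal to $L_i$ has invariants $c_{i+1},\dots,c_j$ and an induced generic basis, as one sees by taking inverse images of its sublattices.

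We call $\{k,k+1\}$ a \emph{tight pair} if $c_{k+1}=c_k-d$. An element $z\in(E^1)^m$ acts on $L\otimes E$ as the isometry $x_k\mapsto z_kx_k$.

\begin{stmt}{Lemma 1.3}
Let the notation be as above.
\begin{enumerate}
\item[(i)] We have $c_{k+1}\ge c_k-d$ and $c_{k+2}\ge c_k$.
\item[(ii)] Any lattice which has a generic basis with the same orthogonal vectors $x_k$ is equal to $zL$ for some $z\in(E^1)^m$.
\item[(iii)] We have $zL=L$ if and only if $\sgn z_k=\sgn z_{k+1}$ for all tight pairs.
\end{enumerate}
\end{stmt}

\begin{proof}
From $\Nm h(x,y)=Q(x)Q(y)-\det\langle x,y\rangle$ we get $v_E(h(L,L))\ge\min(2N_1,N_2)$. Hence $L_1$ is an orthogonal summand of $L$ if $c_2\ge c_1$, and $L_2$ is an orthogonal summand if $c_2\le c_1$.

It is enough to prove the second inequality in (i) for $m=3$. If $c_2\le c_1$, then $x_3\in L$ and so $c_3\ge c_1$. If $c_3\le c_2$ we apply this to the dual lattice, whose invariants are $(-c_3,-c_2,-c_1)$ by Jacobi's identity for complementary minors. In the remaining case $c_1<c_2<c_3$.

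Now scale $h$ so that $a_1=1$, and let $L'$ be the projection of $L$ orthogonal to $x_1$. Then $Q(L)\subset\fo$, so $h(L,L)\subset\pi^{-d}O$ by (1.1.1). Thus $L$ consists of the vectors $\xi(y)x_1+y$ with $y\in L'$, for a linear map
\[
\xi:L'\to\pi^{-d}O/O\quad\text{such that}\quad \Nm\xi(y)\equiv-Q(y)\bmod\fo .
\]
It follows that $c_2\ge-d$, with equality if and only if $\xi$ is surjective. This proves (i).

For (ii) we may assume by induction that the second lattice has the same projection $L'$. Let $\xi'$ be its linear map. If $\xi(y)=0$ then $\xi'(y)=0$. If $\xi(y)$ has valuation $-j<0$, then $\xi'(y)=t\xi(y)$ with $\Nm t\in1+\varpi^j\fo$, and $t\in E^1(1+\pi^jO)$ by (1.1.1). Hence $\xi'(y)$ is equal to $\xi(y)$ or to $u\xi(y)$ for each $y$. A group is not the union of two proper subgroups, so $\xi'=\xi$ or $\xi'=u\xi$. This proves (ii).

If $\{1,2\}$ is not tight, then $u\xi=\xi$, so $L$ is determined by $Ox_1$ and $L'$, and (iii) follows by induction. If it is tight, $L_2$ splits off and $\{2,3\}$ is not tight, so we may assume that $m=2$. Then $z$ replaces $\xi$ by $z_1z_2^{-1}\xi$, which is $\xi$ exactly when $z_1\equiv z_2\bmod\pi^d$.
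\end{proof}

\para{1.4.}
Let $\CS_c$ be the set of Gram matrices of generic bases of lattices with invariant $c$, and let $B\subset GL_m(O)$ be the upper triangular subgroup. Since $\Nm(O^\times)=\fo^\times$, Lemma 1.3 (ii) implies the following.

\medskip\noindent
(1.4.1) \ If $\CS_c$ is not empty, it is a single $B$-orbit. Thus $c(L)$ determines $L$ up to isometry, and the isometry group of $L$ is transitive on generic flags.
\medskip

For a rational $H\in\CS_c$ we define signs $\ve_k(H)=\chi((-1)^ka_k)$. We say that $H$ is \emph{split} if all of them are $1$.

\begin{stmt}{Lemma 1.5}
\begin{enumerate}
\item[(i)] If $H\in\CS_c$ is rational and $\{k,k+1\}$ is tight, then $\ve_k=\ve_{k+1}$.
\item[(ii)] If $H\in\CS_c$ is rational and $c_{k+1}-c_k<d$, then a rational change of generic basis changes $\ve_k$ and $\ve_{k+1}$ and no other sign.
\item[(iii)] Suppose that the hermitian space $L\otimes E$ is defined over $E_0$, that the $x_k$ are rational, and that $\chi((-1)^ka_k)=1$ for all $k$. Then $\varphi(L)=L$. In particular any non-empty $\CS_c$ contains a split element.
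\end{enumerate}
\end{stmt}

\begin{proof}
In (i) and (ii) we may assume that $m=2$ and $a_1=1$. Put $\xi=h(e_1,e_2)$, so that $a_2=Q(e_2)-\Nm\xi$. If $c_2<0$, then $v_E(\xi)=c_2$. If $c_2=-d$, then $-a_2/\Nm\xi\equiv1\bmod\varpi^d$, and (i) follows.

For (ii) we need a rational $x\in L$ such that $Q(x)$ is a unit with $\chi(Q(x))=-1$. If $c_2<0$, take $x=e_1+te_2$ with $v_E(t)\ge d-1-c_2$. By (1.1.1), $Q(x)$ runs over all classes modulo $\varpi^d$ which are $\equiv1\bmod\varpi^{d-1}$. If $c_2\ge0$, then $L=Ox_1\perp Ox_2$. When $d>1$, $q$ is even, and $x=x_1+tx_2$ with $v_E(t)\ge d-1-c_2$ gives the same classes. When $d=1$ we have $c_2=0$, and a non-degenerate binary form over $\Fq$ represents a non-square.

In (iii) we have $\varphi(L)=zL$ by Lemma 1.3 (ii). Then $z^{-1}\varphi$ is another Frobenius structure, which preserves $L$ and its flag. By Lang's theorem it fixes a generic basis, whose orthogonal vectors are $t_kx_k$ with $\varphi(t_k)/t_k=z_k$. The signs of this basis are the $\sgn z_k$, by (1.1.2). Hence $zL=L$ by (i) and Lemma 1.3 (iii). For the last assertion, rescale the $x_k$ so that $a_k=(-1)^k\varpi^{c_k}$, and declare them to be rational.
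\end{proof}

\para{1.6.}
We note the size of a non-empty $\CS_c$. Write $H=g^*\operatorname{diag}(a_k)g$ with $g$ upper unitriangular over $E_0$. The Jacobian of this change of variables has absolute value $q^{-2\sum(m-k)c_k}$. For given $a_k$, the $g$ such that $H\in\CS_c$ form at most $2^m$ cosets of the integral unitriangular group, by Lemma 1.3. They form at least one coset if all the signs are $1$, by Lemma 1.5 (iii). Hence we have the following.

\medskip\noindent
(1.6.1) \ The set of rational points of $\CS_c$ has volume $q^{-N_m-2\sum_{k<m}N_k}$, up to a factor bounded above and below independently of $q$.

\para{1.7.}
From now on put $r=2d$, fix $s$ with $0\le s\le r$, and put $\delta=|s-d|$. We take
\[
m\text{ odd and }\delta'=\delta\ \text{ if }s<d,\qquad m\text{ even and }\delta'=0\ \text{ if }s\ge d.
\]
A form, or a lattice $L$, is called \emph{integral} if $h(L,L)\subset\pi^{-\delta}O$ and $Q(L)\subset\fo$. Since $\delta\le d$, this can be checked on a Gram matrix. Put $L^\#=\{x\mid h(x,L)\subset\pi^{-\delta}O\}$. If $H$ is a Gram matrix of $L$, then $\varpi^{-\delta}H^{-1}$ is one of $L^\#$.

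Let $c^0=(0,-\delta,0,-\delta,\dots)$, with partial sums $N^0_k$. This is the invariant of an integral lattice $L^0$, namely the orthogonal sum of planes with $Q(e_1)=1$, $Q(e_2)=0$, $h(e_1,e_2)=\pi^{-\delta}$, and of $\langle1\rangle$ if $m$ is odd. For any integral $L$,
\begin{equation*}\tag{1.7.1}
N_k(L)\ge N_k^0 .
\end{equation*}
This is clear for even $k$, and follows for odd $k$ from $c_k\ge c_1\ge0$. We call $n=N_m-N_m^0$ the \emph{degree} of $L$, and we put
\[
a(c)=\sum_{k<m}(N_k-N_k^0).
\]

The \emph{module} of $L$ is $V=L^\#/L$, with the induced forms $b:V\times V\to E/\pi^{-\delta}O$ and $Q:V\to F/\fo$. Its length is $l=2n+\delta'$. A submodule is isotropic if $b$ and $Q$ vanish on it. Isotropic submodules correspond to integral overlattices. By a line we mean a submodule of length $1$.

Suppose that $n=0$. If $m$ is even, then $V=0$. If $m$ is odd, (1.7.1) forces $L_{m-1}=L_{m-1}^\#$, so that $L\simeq L_{m-1}\perp\langle1\rangle$ and $V\simeq O/\pi^\delta$ with $Q(1)=\varpi^{-\delta}$. In both cases we denote this module by $V_\circ$. It has no isotropic line.

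If $n\ge1$, then $V$ has an isotropic line. In fact, if the socle of $V$ has dimension $\ge2$, the quadratic form $Q$ has a non-trivial zero on it. Otherwise $V$ is cyclic and $L=L'\perp Ox$ with $L'=L'^\#$. By (1.7.1), $L'$ has even rank if $\delta>0$. Hence $n\ge1$ implies that $Q(x)$ is not a unit, and $L'\perp O\pi^{-1}x$ is integral.

The isotropic lines form a closed subvariety $\CP$ of $\mathbf P(L/\pi L)$, the point $x$ corresponding to the overlattice $L+O\pi^{-1}x$. Let $\CP_{c'}$ be the locally closed subset where this overlattice has invariant $c'$.

\begin{stmt}{Lemma 1.8}
Let $L$ be integral with $c(L)=c$, and assume that $\CP_{c'}\neq\emptyset$. Then $\dim\CP_{c'}\le a(c)-a(c')$. If equality holds, then $c'$ is obtained from $c$ by decreasing one entry $c_j$ by $1$. In that case fix a generic basis of $L$. Then each component of $\CP_{c'}$ of maximal dimension contains a normal point of $\CP_{c'}$ whose lattice has a generic basis with orthogonal vectors $x_1,\dots,\pi^{-1}x_j,\dots,x_m$.
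\end{stmt}

\begin{proof}
For $L'=L+O\pi^{-1}x$, the number $N_k(L')$ is $N_k$ or $N_k-1$. The former is a closed condition on $x$, and it fails if $x\in\mathbf P(L_k/\pi L_k)$ for a generic flag. Let $j-1$ be the largest $k$ with $N_k(c')=N_k$; we have $1\le j\le m$. The closure of $\CP_{c'}$ misses $\mathbf P(L_{j-1}/\pi L_{j-1})$. Hence
\[
\dim\CP_{c'}\le m-j\le a(c)-a(c'),
\]
and the second inequality is an equality only if $N_k$ drops exactly for $k\ge j$. This proves the first two assertions.

Assume equality, and let $\Sigma$ be a component of dimension $m-j$. Its closure meets $\mathbf P(L_j/\pi L_j)$ in some point $x$. There $N_k(L')\ge N_k(c')$ for all $k$, so $x\notin\mathbf P(L_{j-1}/\pi L_{j-1})$. The flag induced on $L'$ therefore has the stated orthogonal vectors, and its determinants have valuations $N_k(c')$. So this flag is generic, and $x\in\Sigma$. The non-normal locus of $\CP_{c'}$ has dimension $<m-j$, so it misses $\mathbf P(L_j/\pi L_j)$ for some generic flag. By (1.4.1) the same is true for every generic flag.
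\end{proof}

\section{The Springer sheaf}

\para{2.1.}
Varieties are taken over $\mathbf k$ and up to perfection. This does not change the \'etale site, so the results of [BBD] on weights and perverse sheaves apply (see [Z, Appendix A]). The sublattices of $O^m$ of a given colength form a projective variety in this sense; in mixed characteristic this is the main theorem of [BS].

Fix $n$. Throughout, $m$ has the parity prescribed in 1.7 and is sufficiently large compared with $n$. Put $m'=m-2n-1$. Let $X=X_n$ be the set of isomorphism classes of pairs consisting of the module $V$ of an integral lattice of rank $m$ and degree $n$, and a surjection $O^m\to V$. Pulling back $b$ and $Q$, we regard a point $y\in X$ as a hermitian $m\times m$ matrix modulo the group $\CH$ of integral ones.

The classes $y$ for which there is a sublattice $\Gamma\subset O^m$ of colength $l$ with $b(\Gamma,O^m)=0$ and $Q(\Gamma)=0$ form a closed subvariety of an affine space. The set $X$ is the open part where some lift of $y$ satisfies $(O^m)^\#=\Gamma$, that is, has a determinant of the least possible valuation. So $X$ is a variety, defined over $\Fq$. The group $G=GL_m(O)$ acts on it through a finite dimensional quotient. Any two surjections $O^m\to V$ are conjugate, so the orbits correspond to the isomorphism classes of the modules $V$.

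\para{2.2.}
A \emph{flag} in $V$ is a chain $0=V_{-n-1}\subset V_{-n}\subset\dots\subset V_{-1}$ of isotropic submodules with quotients of length $1$. Put $V_i=V_{-i-1}^\perp$ for $i\ge0$, and $\operatorname{gr}_i=V_i/V_{i-1}$. By 1.7 flags exist, and $\operatorname{gr}_0\simeq V_\circ$. Let $\rho:\wt X\to X$ be the proper surjective map whose fibre $\CB_y$ is the variety of flags. Put $Z=\wt X\times_X\wt X$.

Let $I=\{\pm1,\dots,\pm n\}$, with $0$ added if $m$ is odd. Let $W=W_n$ be the group of permutations of $I$ commuting with $i\mapsto-i$. Its simple reflections are $\tau_0=(1,-1)$ and $\tau_i=(i,i+1)(-i,-i-1)$ for $0<i<n$. It acts on the polynomial ring
\[
R=\bigoplus R^i=\Ql[\mathsf x_i\mid i\in I]/(\mathsf x_i+\mathsf x_{-i}).
\]
For two flags $V_\bullet,V'_\bullet$, the image of $V'_{-1}\cap V_0$ in $\operatorname{gr}_0$ is isotropic, hence zero, and by duality $V_0'\cap V_0$ maps onto $\operatorname{gr}_0$. So the flags have a relative position $w\in W$, such that $V_i\cap V'_{w(i)}$ induces $\operatorname{gr}_i\simeq\operatorname{gr}'_{w(i)}$. This defines a partition $Z=\coprod Z_w$, with $Z_1=\wt X$.

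\begin{stmt}{Lemma 2.3}
$Z_w$ is irreducible and rationally smooth of dimension $e=ml-n$. The map $R\to H^*(Z_w)$ given by $\mathsf x_i\mapsto c_1(\operatorname{gr}_i)$ $(i\neq0)$ is bijective in cohomological degrees $\le2m'$.
\end{stmt}

\begin{proof}
Write $i\preceq j$ if $i\le j$ and $w(i)\le w(j)$. A \emph{frame} is a family $y_i\in V_i\cap V'_{w(i)}$ $(i\in I)$ such that $y_i$ generates $\operatorname{gr}_i$. Frames exist locally on $Z_w$. Indeed, a map of line bundles on a reduced scheme is zero, or invertible, if it is so at each point; thus $V_{-n}$ lies in $V'_{w(-n)}$ and maps isomorphically onto $\operatorname{gr}'_{w(-n)}$, and one continues in $V/V_{-n}$ as in the usual Bruhat decomposition.

Let $f$ be the number of pairs $i\prec j$ of non-zero indices, increased by $(\delta+1)\#\{j\mid0\prec j\}$ if $m$ is odd. The module $V_j\cap V'_{w(j)}$ is filtered by the $\operatorname{gr}_i$ with $i\preceq j$. So the variety $Z_w^\fr$ of points with a frame is an affine space bundle over a $\mathbf G_m^I$-torsor over $Z_w$, and its relative dimension is $l+f$.

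The Gram matrix of a frame has a lift $Y$ such that
\begin{equation*}\tag{2.3.1}
\begin{gathered}
Y_{ij}=0\text{ unless }-i\preceq j,\\
v_E(Y_{i,-i})=-\delta-1\quad(i\ne0),\qquad v(Y_{00})=-\delta .
\end{gathered}
\end{equation*}
The kernel of $O^I\to V$ lies in $(O^I)^\#$, and the determinant of $Y$ shows that the two are equal. Hence
\begin{equation*}\tag{2.3.2}
\varpi^{-\delta}Y^{-1}\text{ is integral.}
\end{equation*}
Conversely let $Y$ satisfy (2.3.1) and (2.3.2). Then $V=O^I/(O^I)^\#$ has length $l$. The spans of the $y_j$ with $j\le i$ have successive quotients of length $\ge1$, or $\ge\delta$ for $i=0$, as one sees by pairing with $y_{-i}$. So they form a flag, and similarly for the order defined by $w$. Adding planes of $L^0$, we see that $V$ is the module of a lattice of rank $m$.

Let $\CY_w$ be the set of these $Y$ modulo integral matrices. Let $U\simeq\mathbf G_m^n\times(\fo/\varpi^{\delta'})^\times$ be the set of their antidiagonal parts. For $i+j>0$, the $(-i,-j)$ entry of $Y^{-1}$ is
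\[
-Y_{ij}/(Y_{i,-i}Y_{-j,j})+(\text{terms in the }Y_{i'j'}\text{ with }i'+j'<i+j).
\]
We choose the entries in the order of increasing $i+j$, lifting each by its Teichm\"uller digits. For $-i\prec j$, condition (2.3.2) then leaves $2$ free digits in $Y_{ij}$ if $i\neq j$ and $ij\ne0$, one if $i=j$, and $\delta+1$ if $ij=0$. Hence $\CY_w\simeq U\times\mathbf A^f$.

A frame identifies $V$ with $\mathbf A^l$. So $Z_w^\fr$ is the open subset of $\CY_w\times\mathbf A^{ml}$ where the map $O^m\to V$ is surjective. Since $V$ has $2n+1$ generators, the complement has codimension $>m'$ in each fibre over $\CY_w$. This gives the first assertion. In degrees $\le2m'$ we get $H^*(Z_w)=H^*_{\mathbf G_m^I}(U)=R$.
\end{proof}

\para{2.4.}
By the lemma, $\rho$ is semismall and $X$ is irreducible of dimension $e$. Put $\CK=\rho_*\Ql$. Then $\CK[e]$ is a semisimple self-dual perverse sheaf. The space $A^i=\Hom(\CK,\CK[i])$ is the Borel--Moore homology of $Z$ in degree $2e-i$ ([CG, 8.6]). The ring $R$ acts on $\CK$ by cup product, and its right and left actions on $A^*$ come from the two projections $Z\to\wt X$.

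Order $W$, beginning with $1$, so that the unions $\bigcup_{w'\le w}Z_{w'}$ are closed. By Lemma 2.3 we obtain the following.

\medskip\noindent
(2.4.1) \ In degrees $<2m'$, the bimodule $A^*$ is filtered with quotients $R[Z_w]$, free on a generator of degree $0$ such that $[Z_w]\mathsf x=w(\mathsf x)[Z_w]$.
\medskip

In particular, if $0\ne g\in A^0$ satisfies $g\mathsf x=w(\mathsf x)g$ for all $\mathsf x\in R^1$, then the leading term of $g$ is a multiple of $[Z_w]$. For $w=1$ this means that $g$ is a scalar.

\begin{stmt}{Proposition 2.5}
There is an action of $W$ on $\CK$ which fixes the unit $\Ql\to\CK$, commutes with Frobenius, and satisfies $w\mathsf x=w(\mathsf x)w$. It induces isomorphisms $R^i\otimes\Ql[W]\simeq A^{2i}$ for $i<m'$.
\end{stmt}

\begin{proof}
Let $\tau=\tau_i$, with root $\alpha\in R^1$, and let $\rho_\tau$ be the map on $\wt X$ which forgets $V_{-i-1}$. Its fibre square is $Z_1\cup Z_\tau$, and 2.4 applies to it as well. So the endomorphism algebra of $\rho_{\tau*}\Ql$ is semisimple, with basis $1$ and $\zeta=[\overline{Z_\tau}]$. For $\mathsf x\in R^1$ we have
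\[
\zeta\mathsf x-\tau(\mathsf x)\zeta=\eta(\mathsf x)\in R^1 .
\]

We claim that $\eta(\mathsf x)\in\Ql\alpha$. If $i=0$ and $s=r$, then $V_1/V_{-2}$ is a non-degenerate quadratic plane over $\mathbf k$. So $\rho_\tau$ is an \'etale double covering, $Z_\tau$ is closed, and $\eta=0$. In the other cases consider the following function on $\CY_1$: the coefficient of $\pi^{-\delta-2}$ in $Y_{i+1,-i}$ if $i>0$; that of $\pi^{-2\delta-1}$ in $Y_{10}$ if $i=0$ and $m$ is odd; that of $\varpi^{-1}$ in $Y_{11}$ if $i=0$ and $m$ is even. It is one of the free coordinates of $\CY_1$. It depends only on the images of the frame in the $\operatorname{gr}_j\otimes\mathbf k$; in the last case this holds because $\delta<d$. So it is a section of a line bundle on $\wt X$ whose Chern class is a non-zero multiple of $\alpha$, and its zero set $D$ is an irreducible divisor. Hence the kernel of $H^2(\wt X)\to H^2(\wt X-D)$ is $\Ql\alpha$. By (2.3.1) the first projection maps $Z_\tau$ into $D$. Thus $Z_1-D$ is open in $Z_1\cup Z_\tau$ and $\zeta$ vanishes on it. The claim follows.

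Comparing $\zeta\mathsf x\mathsf x'$ with $\zeta\mathsf x'\mathsf x$, we get $\eta(\mathsf x)(\mathsf x'-\tau\mathsf x')=\eta(\mathsf x')(\mathsf x-\tau\mathsf x)$. Hence $\eta(\mathsf x)=\kappa(\mathsf x-\tau\mathsf x)$ for a scalar $\kappa$, and $\sigma_\tau=\zeta-\kappa$ satisfies $\sigma_\tau\mathsf x=\tau(\mathsf x)\sigma_\tau$. Its square commutes with $R$, so it is a scalar. This scalar is non-zero since the algebra is commutative and semisimple. We rescale $\sigma_\tau$ so that it acts trivially on $H^0(\wt X)$. Then we have the following.

\medskip\noindent
(2.5.1) \ $\sigma_\tau$ is the only involution $\ne1$ of $\rho_{\tau*}\Ql$ which fixes the unit.
\medskip

In particular $\sigma_\tau$ commutes with Frobenius. Now let the $\sigma_\tau$ act on $\CK$. If a word in the $\tau$ is trivial in $W$, the same word in the $\sigma_\tau$ commutes with $R$ and fixes the unit, so it is $1$. Thus $W$ acts on $\CK$. The leading term of $w$ is a non-zero multiple of $[Z_w]$, and the last assertion follows from (2.4.1).
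\end{proof}

\para{2.6.}
We label the irreducible representations $E_\la$ of $W$ by bipartitions $\la=(\alpha;\beta)$ of $n$, so that $(n;-)$ is trivial and $(-;1^n)$ is the sign. Restriction to $W_{n-1}$ is given by removing a box. By Proposition 2.5,
\[
\CK=\bigoplus_\la E_\la\otimes\CK_\la ,
\]
where the $\CK_\la[e]$ are mutually non-isomorphic simple $G$-equivariant perverse sheaves, each with a Frobenius structure.

We shall need the compatibility of this action with restriction. Let $X'$ be the variety of pairs $(y,\xi)$ with $\xi$ an isotropic line, and let $\rho':\wt X\to X'$ be given by $\xi=V_{-n}$. Its fibre is the flag variety of $\xi^\perp/\xi$. The proof of Proposition 2.5 gives an action of $W_{n-1}$ on $\rho'_*\Ql$, which induces its action on $\CK$.

Let $X''\to X'$ be the torsor of bases, modulo a high power of $\pi$, of the inverse image of $\xi^\perp$ in $O^m$. Passing to $\xi^\perp/\xi$ defines a map $X''\to X_{n-1}$. It is surjective, since one can add a hyperbolic module of length $2$ to any module in $X_{n-1}$. The maps $\rho_\tau$ over $X'$ and over $X_{n-1}$ have the same pull-back to $X''$. Pull-back along a torsor under a connected group preserves endomorphisms of perverse sheaves. So (2.5.1) gives the following.

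\medskip\noindent
(2.6.1) \ The pull-backs to $X''$ of $\rho'_*\Ql$ and of the Springer sheaf of $X_{n-1}$ agree, together with their actions of $W_{n-1}$.

\para{2.7.}
The lifts of a point $y\in X$ form a coset of $\CH$. Each lift makes the kernel of $O^m\to V$ into an integral lattice, possibly degenerate. On a dense open set of lifts all the $N_k$ of this lattice take their least values. We denote the corresponding invariant by $c(y)$. It depends only on the orbit $C$ of $y$, and we write $c(C)$, and $a(C)=a(c(C))$. By definition we have the following.

\medskip\noindent
(2.7.1) \ If the module of $L$ lies in $C$, then $a(C)\le a(c(L))$, with equality only if $c(C)=c(L)$.
\medskip

Since $m>2n+1$, the kernel contains a primitive vector of $O^m$, whose norm is a unit for a general lift. Hence $c_1(C)=0$. By (1.7.1) and Lemma 1.3 (i) it follows that $c_k(C)\ge c_k^0$ for all $k$, with equality for $k\le m-2n$. In particular $a(C)\le2n^2$.

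\begin{stmt}{Proposition 2.8}
An orbit $C$ is determined by $c(C)$, and its codimension in $X$ is $2a(C)$. The number of orbits is finite.
\end{stmt}

\begin{proof}
The first and the last assertions follow from (1.4.1) and 2.7. The matrices $\varpi^{-\delta}H^{-1}$ with $H\in\CS_{c(C)}$ form a dense open subset of the set of all lifts of points of $C$. The Jacobian of the inversion depends only on $v(\det H)$, which is the same for all $C$. So (1.6.1), applied to the powers of $q$, and the Lang--Weil estimate show that $\dim C+2a(C)$ is independent of $C$. We have $a(C)\ge0$. The value $0$ is attained, as one sees by multiplying the last vector of a generic basis of $L^0$ by $\pi^n$.
\end{proof}

The next lemma separates the $\CK_\la$ from the other simple perverse sheaves. For the use of hyperbolic localization in this context, compare [A].

\begin{stmt}{Lemma 2.9}
Let $P$ be a simple $G$-equivariant perverse sheaf on $X$ which is not a summand of $\CK[e]$. Then $H^j_c(X,\CK\otimes P)=0$ for $j>e-2m'$.
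\end{stmt}

\begin{proof}
We use the notation of the proof of Lemma 2.3 with $w=1$. Embed $\CY=\CY_1$ in $X$ by adding $m-|I|$ zero rows and columns, and let $\CY_\omega\simeq\mathbf A^f$ be the fibre over $\omega\in U$. Since $\rho$ is semismall, an orbit $C$ meets $\CY$ in codimension $\ge a(C)$. The same holds for $\CY_\omega$, because $(O^\times)^I$ acts on $\CY$ and is transitive on $U$. As $P|_C$ lives in degrees $\le2a(C)-e$, we get $H_c^j(\CY_\omega,P)=0$ for $j>2f-e$. We show that
\begin{equation*}\tag{2.9.1}
H_c^j(\CY_\omega,P)=0\quad\text{for }j\ne2f-e .
\end{equation*}

Let $\mathbf G_m$ act on $O^m$ by Teichm\"uller lifts, with weight $i$ on the basis vector of index $i\in I$ and weight $0$ on the others. The fixed points in $X$ are graded modules. Let $X^0$ be the open set of fixed points where the part of weight $i$ is non-zero for $0\ne i\in I$, and the part of weight $0$ has length $\ge\delta'$. These parts are then $\mathbf k$ and $V_\circ$. So $X^0$ is a single orbit of the centralizer of $\mathbf G_m$, of dimension $e_0=n+\delta'(m-2n)$, and it contains $U$.

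A point $y$ is attracted to $\omega\in U$ exactly when the basis vectors indexed by $I$ map to a frame with Gram matrix in $\CY_\omega$, and the others map into $V_{-1}$. These points form a variety $\CY_\omega\times\mathbf A^{n(m-|I|)}$, on which $P$ is pulled back from $\CY_\omega$ by equivariance. We have $f=n(2n-1)$ for even $m$ and $f=2n^2+\delta n$ for odd $m$. In both cases
\[
2f-e+2n(m-|I|)=-e_0 .
\]
Let $\Phi^+(P)$ be the direct image with compact supports to $X^0$ of the restriction of $P$ to the attracting set of $X^0$. Its cohomology sheaves are locally constant, and by the above they vanish in degrees $>-e_0$. The same is true of the functor $\Phi^-$ for the inverse action, which is conjugate to $\Phi^+$ under $G$. By Braden's theorem ([Br], [DG]), $\Phi^+(P)$ is Verdier dual to $\Phi^-(\mathbf DP)$. So $\Phi^+(P)$ lives in the single degree $-e_0$, which is (2.9.1).

Next consider the pull-back of $P$ to $\wt X^\fr\subset\CY\times\mathbf A^{ml}$. The map $\CY\times G\to\wt X^\fr$ is smooth and surjective with connected fibres, so the cohomology sheaves of this pull-back come from $\CY$. The map $\wt X^\fr\to\CY$ is $2m'$-acyclic, while $P$ has amplitude at most $4n^2$. For large $m$ the complex itself is therefore the pull-back of $P|_{\CY}$ ([BL, 1.9]). Comparing the highest degrees, we obtain
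\[
H_c^{2\dim\CY-e}(\CY,P)\simeq H_c^e(\wt X,\rho^*P)\simeq\Hom(P,\CK[e])^*=0 .
\]
By (2.9.1), the direct image with compact supports of $P|_{\CY}$ on $U$ is a shifted local system, equivariant for the connected commutative group $(O^\times)^I$. The last formula shows that it has no constant summand. A non-constant irreducible equivariant local system on $U$ has no cohomology, since a connected group acts trivially on the cohomology of the corresponding covering. Hence $H_c^*(\CY,P)=0$.

The complement of $\wt X^\fr$ in $\CY\times\mathbf A^{ml}$ has codimension $>m'$ in each fibre. It follows that $H_c^j(\wt X^\fr,P)=0$ for $j>2\dim\wt X^\fr-e-2m'$. The highest non-zero group $H^j_c(\wt X,\rho^*P)$ reappears for $\wt X^\fr$ in degree $j+2(\dim\wt X^\fr-e)$. The lemma follows.
\end{proof}

\section{Symbols}

\para{3.1.}
By a \emph{symbol} we mean a pair of finite sets of integers, the upper and the lower row, with $m$ entries in all, such that two entries in the same row differ by at least $r$. To a bipartition $\la=(\alpha;\beta)$, with parts in decreasing order, we attach the symbol $S(\la)$ with rows
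\[
\{\alpha_i-(i-1)r\mid1\le i\le\lceil m/2\rceil\},\qquad
\{\beta_i+s-ir\mid1\le i\le\lfloor m/2\rfloor\}.
\]
Up to translation, and one more trivial entry in the upper row if $m$ is even, this is the usual symbol of type $(r,s)$ and defect $1$ in [S1]. (The step $r$ is written $r+s$ in [LS].) We say that $\la$ and $\mu$ are \emph{similar}, $\la\sim\mu$, if their symbols have the same entries with the same multiplicities. Let $a(\la)$ be the sum of $\min(x,x')$ over the unordered pairs of entries of $S(\la)$, minus the same sum for the empty bipartition.

Choose a total order on the bipartitions of $n$ in which each similarity class is an interval, and $a(\mu)>a(\la)$ implies $\mu<\la$. Put
\[
\Omega_{\la\mu}=\sum_{i\ge0}\langle E_\la\otimes E_\mu,R^i\rangle_W\,t^{-i}\in\mathbf Q(t).
\]
There are unique matrices $P=(p_{\la\mu})$ and $\Lambda$ over $\mathbf Q(t)$ such that
\begin{equation*}\tag{3.1.1}
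\begin{gathered}
P\Lambda\,{}^tP=\Omega,\qquad p_{\la\la}=t^{a(\la)},\qquad
\Lambda_{\la\mu}=0\ \text{ unless }\la\sim\mu,\\
p_{\la\mu}=0\ \text{ for }\mu\ne\la\text{ unless }\mu<\la\text{ and }\mu\not\sim\la .
\end{gathered}
\end{equation*}
The $p_{\la\mu}$ are the Green functions attached to symbols of type $(r,s)$ in [S1]. The matrix of fake degrees used there is a scalar multiple of our $\Omega$, which makes no difference to $P$.

\para{3.2.}
Let $C$ be an orbit in $X$ and $c=c(C)$. Put
\[
\nu_k=c_k-c_m^0-d(m-k)\qquad(1\le k\le m).
\]
By Lemma 1.3 (i) we have $\nu_{k+1}\ge\nu_k$ and $\nu_{k+2}\ge\nu_k+r$. The tight pairs are those with $\nu_k=\nu_{k+1}$. By 2.7, the rows $\{\nu_m,\nu_{m-2},\dots\}$ and $\{\nu_{m-1},\nu_{m-3},\dots\}$ form the symbol $S(\la)$ of a bipartition of $n$, whose parts are the $c_k-c_k^0$. We have
\[
a(\la)=\sum_k(m-k)(c_k-c_k^0)=a(C).
\]
Thus the set of orbits is mapped injectively to the set of similarity classes.

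Each $H\in\CS_c$ defines a lattice $L$, its module $V$, and a point $y(H)\in C$, the class of $\varpi^{-\delta}H^{-1}$. The stabilizer $G_y$ of $y=y(H)$ maps onto $\Aut V$ with connected kernel, so both have the same component group $A(y)$. The stabilizer of $H$ in $B$ is
\[
T_L=\{z\in(E^1)^m\mid zL=L\}.
\]

\begin{stmt}{Lemma 3.3}
The map $T_L\to A(y)$ is surjective, and factors through $z\mapsto(\sgn z_k)_k$.
\end{stmt}

\begin{proof}
The elements with all signs $1$ form a connected group, the image of $(O^\times)^m$. This proves the second assertion.

Consider the connected covering $G/G_y^\circ\to C$ with group $A(y)$. The set $\CS_c$ is open in the set of lifts of points of $C$, which is a product of $C$ with an affine space. So the pull-back of the covering to $\CS_c$ is connected. We may take $\CS_c$ modulo $\pi^i$ for a large $i$. Since $B$ is transitive on it, the stabilizer of $H$ modulo $\pi^i$ maps onto $A(y)$. By the continuity of the Gram--Schmidt process, each element of this stabilizer is congruent to an element of $T_L$ modulo a power of $\pi$ which tends to infinity with $i$. The lemma follows.
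\end{proof}

\para{3.4.}
Let $\CL$ be an irreducible $G$-equivariant local system on $C$. By Lemma 3.3 it has rank $1$ and is self-dual, and $T_L$ acts on its stalk by $\prod_{k\in J}\sgn z_k$ for some $J\subset\{1,\dots,m\}$. By Lemma 1.3 (iii), $J$ is unique up to symmetric differences with tight pairs. By (1.4.1) it does not depend on $H$.

Choose a split $H_0\in\CS_c$, and give $\CL$ the Frobenius structure which is the identity at $y(H_0)$. Let $H=g^*H_0g$ be rational, with $g\in B$. The trace of Frobenius on $\CL$ at $y(H)$ is the value of the above character at $\varphi(g)g^{-1}$. So (1.1.2) gives
\begin{equation*}\tag{3.4.1}
\Tr(\mathrm{Fr},\CL_{y(H)})=\prod_{k\in J}\ve_k(H).
\end{equation*}
In particular the Frobenius structure does not depend on $H_0$. We always use this normalization.

The left hand side of (3.4.1) is unchanged by a rational change of basis. Hence Lemma 1.5 (ii) implies the following.

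\medskip\noindent
(3.4.2) \ If $\nu_{k+1}-\nu_k<r$, then $J$ contains both or neither of $k$ and $k+1$.
\medskip

Take the two rows of 3.2, and move $\nu_k$ to the opposite row for each $k\in J$. By (3.4.2) the result is a symbol, which we call the symbol of $(C,\CL)$. A tight pair puts the same number in both rows, so the symbol is independent of the choice of $J$. It determines $c$, and $J$ up to tight pairs. Hence it determines the pair $(C,\CL)$.

\section{Main results}

\para{4.1.}
Recall that $r=2d$ is an arbitrary positive even integer, that $0\le s\le r$, and that $m$ is large compared with $n$. For $w\in W$ we define the Green function on $X(\Fq)$ by
\[
Q_w(y)=\sum_i(-1)^i\Tr(w\,\mathrm{Fr},H^i(\CB_y,\Ql)).
\]
The complex $\IC(\overline C,\CL)$ is normalized so that its restriction to $C$ is $\CL$ in degree $0$. Our results are as follows.

\begin{stmt}{Theorem 4.2}
For each bipartition $\la$ of $n$ there is a pair $(C_\la,\CL_\la)$ with symbol $S(\la)$, and
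\[
\CK_\la\simeq\IC(\overline C_\la,\CL_\la)[-2a(\la)](-a(\la)),
\]
compatibly with the Frobenius structures. The map $\la\mapsto C_\la$ induces a bijection from the similarity classes to the orbits in $X$, and $C_\la$ has codimension $2a(\la)$.
\end{stmt}

We extend $\CL_\mu$ by zero to $X$, and write $Y_\mu$ for its trace function. It is given by (3.4.1), for the set $J=J_\mu$ read off from $S(\mu)$ as in 3.4.

\begin{stmt}{Theorem 4.3}
The $p_{\la\mu}$ of {\rm(3.1.1)} lie in $\mathbf Z[t]$ and are independent of the total order. In the Grothendieck group of Weil sheaves on $X$ we have
\[
[\CK_\la]=\sum_\mu p_{\la\mu}(t)[\CL_\mu],
\]
where $t$ acts as the Tate twist $(-1)$. Hence
\[
Q_w=\sum_{\la,\mu}\Tr(w,E_\la)\,p_{\la\mu}(q)\,Y_\mu .
\]
\end{stmt}

\begin{stmt}{Corollary 4.4}
Let $L$ be an integral lattice over the integers of $E_0$, of rank $m$ and degree $n$, with $c_1(L)=0$. Assume that it has a generic basis, with signs $\ve_k$. The number of chains $L=L^{(0)}\subset L^{(1)}\subset\dots\subset L^{(n)}$ of integral lattices, each of index $q$ in the next, is
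\[
\sum_\mu\Bigl(\prod_{k\in J_\mu}\ve_k\Bigr)\sum_\la\dim E_\la\cdot p_{\la\mu}(q).
\]
Here $\mu$ runs over the bipartitions whose symbol has the entries $c_k(L)-c_m^0-d(m-k)$.
\end{stmt}

\begin{proof}
Since $c_1(L)=0$, these numbers are the entries of some $S(\la)$, as in 2.7 and 3.2. By Theorem 4.2 we have $c(L)=c(C_\la)$, so the Gram matrix $H$ defines a point $y(H)$ of $C_\la$. The chains are the rational points of $\CB_{y(H)}$. Now apply Theorem 4.3 with $w=1$, and (3.4.1).
\end{proof}

Adding planes of $L^0$ to a lattice does not change its module, and makes $m$ large and $c_1=0$. A generic basis always exists over a suitable unramified extension of odd degree, and the values $Y_\mu(y)=\pm1$ may be computed there. So the formula applies to every integral lattice of the given parity of rank.

We turn to the proofs. Let $(C,\CL)$ be the pair such that $\CK_\la$ is a shift of $\IC(\overline C,\CL)$, and let $S^*(\la)$ be its symbol. By Proposition 2.8, $\CK_\la|_C$ lives in degree $2a(C)$, and on any other orbit $C'$ it lives in degrees $<2a(C')$. The following lemma is a restriction theorem with Frobenius action, of the kind proved for classical groups in [S3, 1.7, 4.6].

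\begin{stmt}{Lemma 4.5}
Assume Theorem 4.2 for $n-1$. Let $\la'$ be obtained from $\la$ by removing a box. Then $S^*(\la)$ is obtained from $S(\la')$ by increasing one entry by $1$. Moreover, Frobenius acts by $q^{a(C)}$ on the stalk of $\CK_\la$ at $y(H)$, for $H\in\CS_{c(C)}$ split.
\end{stmt}

\begin{proof}
Put $y=y(H)$, $c=c(C)$, $a=a(C)$ and $a'=a(\la')$, and let $L$ be the lattice of $H$. The space
\[
M=\Hom_{W_{n-1}}(E_{\la'},H^{2a}(\CB_y))
\]
contains the stalk of $\CK_\la$ at $y$, as a line stable under $T_L$ and Frobenius. We have $M=H^{2a}(\CP,\CK')$, where $\CP$ is the variety of isotropic lines and $\CK'=\Hom_{W_{n-1}}(E_{\la'},\rho'_*\Ql)$. By (2.6.1), the stalk of $\CK'$ at $\xi$ is the stalk of $\CK_{\la'}$ at $\xi^\perp/\xi$.

On a stratum $\CP_{c'}$ the modules $\xi^\perp/\xi$ lie in a single orbit $C'$ of $X_{n-1}$, by (1.4.1). Lemma 1.8 and (2.7.1) give
\[
\dim\CP_{c'}+a(C')\le\dim\CP_{c'}+a(c')\le a .
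\]
So the stratum contributes to degree $2a$ only if $C'=C_{\la'}$, $c'=c(C_{\la'})$ and $\dim\CP_{c'}=a-a'$. Since $M\neq0$, this case occurs, and $c'$ is obtained from $c$ by decreasing one entry $c_j$. Moreover $M$ is a subquotient of
\begin{equation*}\tag{4.5.1}
H_c^{2(a-a')}(\CP_{c'},\CH^{2a'}\CK').
\end{equation*}
This is a direct sum over those components $\Sigma$ of maximal dimension on whose normal locus the rank one local system $\CH^{2a'}\CK'$ is constant. The summand for $\Sigma$ is the stalk at any normal point, twisted by $(a'-a)$.

Take the point $\xi\in\Sigma$ provided by Lemma 1.8, and let $L'$ be its lattice. Its orthogonal vectors are rational, and its signs are all $1$ because $\chi(\varpi)=1$. By Lemma 1.5 (iii), $L'$ is rational, and so it has a split Gram matrix. Hence Frobenius fixes $\xi$ and $\Sigma$. By our assumption it acts on the summand by $q^{a-a'}q^{a'}=q^a$. Likewise $T_L\cap T_{L'}$ fixes $\xi$ and $\Sigma$, and acts on the summand by $\prod_{k\in J'}\sgn z_k$, where $J'=J_{\la'}$.

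These scalars do not depend on $\Sigma$, so they also give the actions on the stalk of $\CK_\la$. This proves the second assertion. It also shows that the set $J$ of $\CL$ and the set $J'$ define the same character of $T_L\cap T_{L'}$. By Lemma 1.3 (iii), they differ by tight pairs of $c$ and tight pairs of $c'$. We may therefore choose them to be equal, and the first assertion follows.
\end{proof}

\para{4.6.}
We prove Theorem 4.2 by induction on $n$, with $m$ fixed. For $n=0$ the variety $X$ is a single orbit and $\CK=\Ql$. Let $n\ge1$. By Lemma 4.5 the Frobenius structures are as stated. In view of 3.2, it remains to show that $S^*(\la)=S(\la)$.

A symbol obtained from $S(\la')$ by increasing an entry by $1$ is the symbol of a bipartition obtained from $\la'$ by adding a box. Hence $S^*(\la)=S(\la^*)$, where $\la^*$ contains every $\la'$ obtained from $\la$ by removing a box. The map $\la\mapsto\la^*$ is injective by 2.6 and 3.4, hence bijective. If $\la$ has two removable boxes, then $\la^*=\la$. So the map permutes the bipartitions with a single removable box, and it preserves $\la'$ for them. For $n\ge3$ such a bipartition is determined by $\la'$, and we are done.

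The trivial representation corresponds to the constant sheaf on the open orbit, since $W$ fixes the unit. Hence $(n;-)^*=(n;-)$. This settles $n=1$. For $n=2$ it remains to exclude that $(-;2)$ and $(-;1^2)$ are exchanged.

Suppose that $s<r$. Then $a(-;1^2)=4$. The representation $(-;2)$ is spanned by $\mathsf x_1\mathsf x_2\in H^4(\wt X)$, so $H^4(X,\CK_{(-;2)})\ne0$. The cohomology sheaves of $\CK_\la$ vanish in degrees $<2a(\la^*)$. Hence $a((-;2)^*)\le2$, and there is no exchange.

Suppose that $s=r$. Then $a(-;2)=0$, so the $\CK_\la$ with $\la^*=(-;2)$ has full support. The reflection $\tau_1$ acts trivially on $\CK$ over a dense open subset of $X$, since $\rho_{\tau_1}$ is bijective outside the divisor $D$ of 2.5. So $E_\la$ is not the sign representation. Theorem 4.2 is proved.

\para{4.7.}
Finally we prove Theorem 4.3, following the argument of [L2, \S24] up to an error of low weight. Consider the integral group ring of the group of Weil $q$-numbers, graded by weight. A mixed Frobenius module has a class in this ring, and $t=[q]$ has weight $2$. Let $\mathcal R$ be the completion of the subring of weights $\le0$, and $\mathfrak m$ its ideal of weights $\le-2m'$.

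Let $i=(C_i,\CL_i)$ run over all pairs as in 3.4. Put $a_i=a(C_i)$ and
\[
\CK_i=\IC(\overline C_i,\CL_i)[-2a_i](-a_i).
\]
These complexes are pure of weight $0$, and they include the $\CK_\la$ by Theorem 4.2. Write
\[
[\CK_i]=\sum_j\wt P_{ij}\,t^{a_j}[\CL_j].
\]
Then $\wt P_{ii}=1$. For $j\ne i$, the entry $\wt P_{ij}$ vanishes unless $C_j\subset\overline C_i-C_i$, and it has negative weights. Put
\[
\wt\Omega_{ii'}=t^{-e}[H_c^*(X,\CK_i\otimes\CK_{i'})],\qquad
\wt\Lambda_{jj'}=t^{a_j+a_{j'}-e}[H_c^*(X,\CL_j\otimes\CL_{j'})],
\]
the classes being alternating sums. The matrix $\wt\Lambda$ is block diagonal with respect to the orbits. By Proposition 2.8 it is the identity up to terms of negative weight. By additivity,
\begin{equation*}\tag{4.7.1}
\wt P\wt\Lambda\,{}^t\wt P=\wt\Omega .
\end{equation*}

Order the orbits as in 3.1. Over $\mathcal R$, or over $\mathcal R/\mathfrak m$, a symmetric matrix which is the identity up to negative weights has a unique factorization of this shape, with $\wt P$ block unitriangular and $\wt\Lambda$ block diagonal. This follows by Gaussian elimination, since all the pivots are invertible.

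We compute $\wt\Omega$ modulo $\mathfrak m$. Only the groups $H_c^j$ with $j>2e-2m'$ matter, since $H_c^j$ has weights $\le j$. By Lemma 2.9, $\wt\Omega_{\la i}\in\mathfrak m$ if $i$ is not one of the pairs $(C_\mu,\CL_\mu)$. Each $\CK_\mu[e]$ is self-dual, so $H_c^{2e-j}(X,\CK_\la\otimes\CK_\mu)$ is dual to $\Hom(\CK_\la,\CK_\mu[j])$. Let $j<2m'$. By (2.4.1) and Proposition 2.5 this group vanishes for odd $j$, and has dimension $\langle E_\la\otimes E_\mu,R^{j/2}\rangle_W$ for even $j$. It is a summand of $H_c^{2e-j}(Z)$, so its Frobenius eigenvalues are $q^{e-j/2}$ by Lemma 2.3. Thus $\wt\Omega_{\la\mu}\equiv\Omega_{\la\mu}\bmod\mathfrak m$.

So modulo $\mathfrak m$ the matrix $\wt\Omega$ is the direct sum of $\Omega$ and another matrix. By uniqueness its factorization is the direct sum of theirs. Comparing with (3.1.1), we obtain
\begin{equation*}\tag{4.7.2}
\wt P_{\la\mu}\equiv t^{-a(\mu)}p_{\la\mu}(t),\qquad\wt P_{\la i}\equiv0\pmod{\mathfrak m},
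\end{equation*}
where $i$ is any pair not of the form $(C_\mu,\CL_\mu)$, and $p_{\la\mu}$ is expanded in powers of $t^{-1}$.

The stalks of $\CK_\la$ are summands of the $H^*(\CB_y)$, so they have weights $\ge0$. Hence the weights occurring in $\wt P_{\la j}$ are $\ge-2a_j\ge-4n^2$, a bound independent of $m$. Since (4.7.2) holds for all large $m$, the expansion of $p_{\la\mu}$ has integer coefficients and contains no negative power of $t$. For large $m$ the congruences (4.7.2) are therefore equalities. Their left hand sides do not depend on the total order. This proves Theorem 4.3.

\end{document}
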